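# Fundamental groups of left ideals and nuclearity of Toeplitz algebras of product systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katsoulis, Laca and Sehnem considered product systems whose left actions contain the compact operators. Under a technical spanning condition, they showed that the core of the Toeplitz algebra is nuclear exactly when the coefficient algebra is. We weaken the spanning condition to a growth condition. We then determine all group-embeddable monoids for which no such condition is needed for full systems: they are those whose connected, finitely generated left ideals have cyclic fundamental group. We also determine all group-embeddable monoids for which the conclusion holds for arbitrary product systems. The same results hold for exactness.

## 1. Introduction

Let $P$ be a submonoid of a group $G$, with identity $1$. Let $\mathcal E=(\mathcal E_p)_{p\in P}$ be a product system over a C\*-algebra $A=\mathcal E_1$, as in [KLS]. Thus the left actions $\varphi_p$ are nondegenerate, and multiplication gives unitaries $\mathcal E_p\otimes_A\mathcal E_q\cong\mathcal E_{pq}$. The system is *full* if $\langle\mathcal E_p,\mathcal E_p\rangle=A$ for all $p$. Products of subspaces always denote closed linear spans.

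The Toeplitz algebra $\mathcal T_\lambda(\mathcal E)$ is generated by the creation operators $\phi(\xi)$ on $\bigoplus_p\mathcal E_p$. For $R\subset P$, let $Q_R$ be the projection onto $\bigoplus_{p\in R}\mathcal E_p$.

A *word* is a formal product $\alpha=p_1^{\pm1}\cdots p_k^{\pm1}$ with $p_i\in P$. It is *neutral* if its value in $G$ is $1$. A word defines a partial bijection of every set on which $P$ acts by injections. We write $K(\alpha)$ for its domain in $P$, where $P$ acts by left multiplication.

Replacing each letter $p$ by $T_p=\phi(\mathcal E_p)$ and each $p^{-1}$ by $T_p^*$ gives a closed subspace $M_\alpha$. If $\alpha$ is neutral, then $M_\alpha$ preserves each summand $\mathcal E_r$ and vanishes on it unless $r\in K(\alpha)$. The *core* is the fixed-point algebra of the gauge coaction:
$$D(\mathcal E)=\mathcal T_\lambda(\mathcal E)^G=\overline{\operatorname{span}}\{M_\alpha:\alpha\text{ neutral}\}.$$
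It does not depend on $G$. If $G$ is amenable (resp. exact), then $\mathcal T_\lambda(\mathcal E)$ is nuclear (resp. exact) if and only if $D(\mathcal E)$ is; see [KLS, §§2, 5] and [E, Propositions 25.10, 25.12]. We therefore state our theorems for the core.

### Previous results

For $P=\mathbb N$, Katsura [Ka] proved that the Toeplitz algebra is nuclear, or exact, if and only if $A$ is. The same holds for cores of compactly aligned systems over right LCM monoids ([KKLL]; see [KLS, Corollary 4.11]). Hossain and Sundar [HS1, HS2] treat proper systems under hypotheses on the Wiener–Hopf groupoid.

Katsoulis, Laca and Sehnem [KLS] replace compact alignment by
$$\varphi_p(A)\supset\mathbb K(\mathcal E_p)\quad\text{for all }p\in P.\tag{K}$$
This holds for all systems of Hilbert bimodules. Their main theorem [KLS, Theorem 5.5] assumes (K) and a spanning condition, and concludes that $D(\mathcal E)$ is nuclear if and only if $A$ is. By [KLS, Proposition 5.3], these hypotheses imply
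$$M_\alpha\subset\phi(A)Q_{K(\alpha)}\quad\text{for every neutral }\alpha.\tag{$\dagger$}$$
They verify the spanning condition for full systems over abelian monoids, $ax+b$-monoids, and the Baumslag–Solitar monoids $BS^+(m,n)$ with $m,n\ge1$.

Kakariadis and Paraskevas [KP] reduce exactness and nuclearity to the subalgebras attached to constructible ideals. This removes an independence hypothesis from the exactness theorem of [KLS]. For compactly aligned systems, they settle exactness over finitely aligned monoids and nuclearity over strongly finitely aligned ones. They also give a system over $\mathbb N^2$ with $A=\mathbb C$ and non-exact core.

### New results

Under (K), the spaces $M_\alpha$ with $\alpha$ neutral form an inverse semigroup $N(\mathcal E)$. Its growth is defined in Section 2.

**Theorem A.** *Suppose that $\mathcal E$ satisfies (K) and that $N(\mathcal E)$ has subexponential growth. Then $D(\mathcal E)$ is nuclear (resp. exact) if and only if $A$ is.*

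Condition $(\dagger)$ forces every growth function to be constantly $1$. So Theorem A contains the main theorem of [KLS].

Preorder $P$ by $y\le x\iff y\in Px$. Topological terms applied to a preordered set refer to its order complex, whose simplices are the finite sets of pairwise comparable elements. Homology has rational coefficients, and $b_1=\dim H_1$. Call $P$ **thin** if $b_1(L)\le1$ for every connected, finitely generated left ideal $L$. Our main result is the following.

**Theorem B.** *For a submonoid $P$ of a group, the following are equivalent.*

1. *$P$ is thin.*
2. *Every connected, finitely generated left ideal has cyclic fundamental group.*
3. *No such ideal has a fundamental group containing the free group $\mathbb F_2$.*
4. *For every full $\mathcal E$ over $P$ satisfying (K), $D(\mathcal E)$ is nuclear if and only if $A$ is.*
5. *For every full $\mathcal E$ over $P$ satisfying (K), $D(\mathcal E)$ is exact if and only if $A$ is.*

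*If these fail, there is a full product system of Hilbert bimodules over $P$ with type I coefficient algebra and non-exact core.*

**Theorem C.** *For a submonoid $P$ of a group, the following are equivalent.*

1. *Any two principal right ideals of $P$ are nested or disjoint.*
2. *For every product system over $P$, $D(\mathcal E)$ is nuclear (resp. exact) if and only if $A$ is.*
3. *Every product system of Hilbert spaces over $P$ has exact core.*

Sections 5 and 6 give the following applications.

- Every right reversible $P$ is thin.
- A finitely generated right-angled Artin monoid is thin exactly when its graph is chordal. In particular, the spanning condition cannot be deleted from [KLS, Theorem 5.5], even for full Hilbert bimodules over $\mathbb F_2^+\times\mathbb F_2^+$.
- Some thin monoids carry full systems satisfying (K) but not $(\dagger)$.
- Fullness cannot be deleted from the theorem of [KLS] on abelian monoids, even for $\mathbb N^3$.
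- The hypothesis $\gcd(m,n)=1$ can be deleted from their theorem on $BS^+(m,n)$.

We do not classify the monoids for non-full systems satisfying (K). For those systems we have Theorem A and the obstruction in Proposition 5.1.

## 2. Growth and the proof of Theorem A

Let $S$ be an inverse semigroup and $F=F^*$ a finite nonempty subset. Write $F^{\le n}$ for the set of products of between $1$ and $n$ elements of $F$, and put
$$\beta_F(n)=\sup_{e=e^2\in S}\#\{se:s\in F^{\le n},\ e\le s^*s\}.$$
We say that $S$ has *subexponential growth* if $\beta_F(n)^{1/n}\to1$ for every $F$.

We use these standard facts [BO, Chapters 3 and 9].

- A unital \*-homomorphism $\iota:C\to C'$ is nuclear if and only if $\iota\odot\mathrm{id}$ extends continuously to $C\otimes_{\min}B\to C'\otimes_{\max}B$ for every unital $B$. The "only if" direction needs no units.
- Every representation $C\to\mathbb B(H)$ of an exact C\*-algebra is nuclear. Conversely, $C$ is exact if it has a faithful nuclear representation.
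- Nuclearity and exactness pass to ideals and quotients. Exactness passes to subalgebras.
- The full group algebra $C^*(\mathbb F_2)$ is not exact.

The next proposition is in the spirit of the permanence theorems for Fell bundles in [BM, GK]. We prove it directly, using the spectral radius trick familiar from [KV].

**Proposition 2.1.** *Let $S$ be a set of closed subspaces of a C\*-algebra that is an inverse semigroup under products and adjoints. Suppose that $S$ has subexponential growth and that its idempotents, which are C\*-algebras, are all nuclear (resp. exact). Then the closed span $D$ of the members of $S$ is nuclear (resp. exact).*

*Proof.* Adjoin a unit and add $\mathbb C1$ to $S$. This increases the growth functions by at most $1$. Write $M_s$ for $s\in S$ viewed as a subspace. Let $\mathcal A=\bigoplus_sM_s$ be the algebraic direct sum, with its graded \*-algebra structure.

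The regular representation $\lambda$ of $S$ on $\ell^2(S)$ is given by $\lambda_s\delta_t=\delta_{st}$ if $s^*st=t$, and $\lambda_s\delta_t=0$ otherwise. Define a \*-homomorphism $\Lambda$ on $\mathcal A$ by $\Lambda(x)=x\otimes\lambda_s$ for $x$ in the summand $M_s$.

Let $B$ be a unital C\*-algebra. Let $\rho:\mathcal A\odot B\to\mathbb B(H)$ be a \*-representation, with restrictions $\rho_s$ to $M_s\odot B$. Assume that $\rho_e$ is min-contractive for every idempotent $e$. We claim that
$$\|\rho(z)\|\le\|(\Lambda\odot\mathrm{id})(z)\|_{\min}=:\|z\|_\Lambda\qquad(z\in\mathcal A\odot B).\tag{2.1}$$

*Step 1: support projections.* By the C\*-identity, every $\rho_s$ is min-contractive. For an idempotent $e$, let $P_e$ be the strong limit of $\rho_e(u_i\otimes1)$, where $(u_i)$ is an approximate unit of $M_e$.

If $es=s$, the range of $\rho_s(x)$ lies in $P_eH$. It follows, for all $s$ and $e$, that $\rho_s(x)P_eH\subset P_{ses^*}H$ and $\rho_s(x)^*P_{ses^*}H\subset P_eH$. Hence
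$$\rho_s(x)P_e=P_{ses^*}\rho_s(x).\tag{2.2}$$
Taking $s=f$ idempotent gives $P_fP_e=P_{fe}$.

*Step 2: decomposition.* Write $z=\sum_{s\in F^{\le n}}z_s$ for suitable $F$ and $n$, and put $\beta=\beta_F(n)$. Let $E_0$ be the finite semilattice generated by the elements $s^*s$ with $s\in F^{\le n}$. The projections
$$p_e=P_e\prod_{f\in E_0,\ f\not\ge e}(1-P_f)\qquad(e\in E_0)$$
are mutually orthogonal, and $P_f=\sum_{e\le f}p_e$ for $f\in E_0$.

Let $R=\{se:s\in F^{\le n},\ e\in E_0,\ e\le s^*s\}$. Note that $t=se\in R$ determines $e=t^*t$. Then
$$\rho(z)=\sum_{t\in R}a_t,\qquad a_t=\sum_{s:\,se=t}\rho_s(z_s)p_e\quad(e=t^*t).$$
The element $w_t=\sum_{s:\,se=t}z_s$, summed in $D\odot B$, is the $(t,e)$ matrix entry of $(\Lambda\odot\mathrm{id})(z)$. Moreover, $a_t$ is the strong limit of $\rho_t(w_t(u_i\otimes1))p_e$. Thus $\|a_t\|\le\|z\|_\Lambda$. By (2.2), $a_t=q_ta_tp_e$, where
$$q_t=P_{tt^*}\prod_{f\in E_0,\ f\not\ge e}(1-P_{tft^*}).$$

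*Step 3: overlaps.* Each $e$ equals $t^*t$ for at most $\beta$ elements $t\in R$. Hence $\sum_tp_{t^*t}\le\beta$.

We claim that $\sum_tq_t\le\beta^2$. The $q_t$ commute, so it suffices to show that $m\le\beta^2$ whenever $q_{t_1}\cdots q_{t_m}\ne0$ for distinct $t_i=s_ie_i\in R$. Put $g=\prod_it_it_i^*$. Then $q_{t_i}P_g\neq0$ and $g\le s_is_i^*$. So the elements $t_i^*g=s_i^*g$ take at most $\beta$ values. If $t_i^*g=t_j^*g$, then
$$t_ie_jt_i^*g=t_ie_jt_j^*g=t_it_j^*g=t_it_i^*g=g.$$
Thus $P_g\le P_{t_ie_jt_i^*}$. Since $q_{t_i}P_g\ne0$, this forces $e_j\ge e_i$, and by symmetry $e_i=e_j$. So there are at most $\beta$ distinct $e_i$, and $m\le\beta^2$.

Cauchy–Schwarz now gives
$$|\langle\rho(z)\xi,\eta\rangle|\le\|z\|_\Lambda\sum_t\|p_{t^*t}\xi\|\,\|q_t\eta\|\le\beta^{3/2}\|z\|_\Lambda\|\xi\|\|\eta\|.$$
Applying this to $(z^*z)^k$ yields $\|\rho(z)\|^{2k}\le\beta_F(2nk)^{3/2}\|z\|_\Lambda^{2k}$. Taking roots and letting $k\to\infty$ proves (2.1).

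*Step 4: conclusion.* Put $\widehat D=\overline{\Lambda(\mathcal A)}$. Taking $B=\mathbb C$ and $\rho$ the summation map in (2.1) shows that $D$ is a quotient of $\widehat D$.

Let $\iota:\widehat D\to C'$ be the identity map in the nuclear case, and a faithful unital representation into some $C'=\mathbb B(H')$ in the exact case. In both cases $\iota\Lambda$ is nuclear on each $M_e$. So (2.1) applies to $\iota\Lambda\odot\mathrm{id}:\mathcal A\odot B\to C'\otimes_{\max}B$, and shows that $\iota$ is nuclear. Hence $\widehat D$ is nuclear (resp. exact), and so is $D$. ∎

**Lemma 2.2.** *Assume (K). The spaces $M_\alpha$, for all words $\alpha$, form an inverse monoid $S(\mathcal E)$ with identity $T_1$. Each idempotent has the form $\phi(I)Q_R$, with $I$ an ideal of $A$ and $R\subset P$.*

*Proof.* Let $\xi,\eta\in\mathcal E_p$ and $a\in A$. By (K), there is $c\in A$ such that $\varphi_p(c)$ is the rank-one operator $\theta_{\xi a,\eta}$. Then
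$$\phi(\xi)^*\phi(a)Q_R\phi(\eta)=\phi(\langle\xi,a\eta\rangle)Q_{P\cap p^{-1}R},\qquad \phi(\xi)\phi(a)Q_R\phi(\eta)^*=\phi(c)Q_{pR}.$$
By induction on word length, each $M=M_\alpha$ satisfies $M^*M\subset\phi(A)Q_R$ for some $R$. Being a closed $\phi(A)$-bimodule, $M^*M$ has the form $\phi(I)Q_R$. Such spaces commute, because
$$\phi(I)Q_R\cdot\phi(J)Q_{R'}=\phi(I\cap J)Q_{R\cap R'}.$$

Every $x\in M$ satisfies $x=xQ_R$, so $MM^*M\subset M$. An approximate unit of $M^*M$ gives equality. Finally, if $M^2=M$, then $M^*=(M^*M)(MM^*)=(MM^*)(M^*M)=M$, so $M=M^*M$. Thus idempotents have the stated form and commute. ∎

*Proof of Theorem A.* The neutral words give an inverse subsemigroup $N(\mathcal E)$ of $S(\mathcal E)$ with closed span $D(\mathcal E)$. Its idempotents are quotients of ideals of $A$. So Proposition 2.1 gives one direction. Conversely, restriction to the summand $\mathcal E_1=A$ exhibits $A$ as a quotient of $D(\mathcal E)$. ∎

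If $(\dagger)$ holds, each neutral $M_\alpha$ is an ideal of $\phi(A)Q_{K(\alpha)}$, hence an idempotent. Then $\beta_F\equiv1$, as asserted in the introduction.

## 3. Immersions over thin posets

For an element $x$ of a preordered set $X$, write ${\downarrow}x=\{y:y\le x\}$. This is a cone, hence contractible. Call $X$ *thin* if every connected, finitely generated down-set has $b_1\le1$. The down-sets of $P$ are its left ideals, so this extends the earlier definition.

In a thin set, *every* connected down-set has $b_1\le1$, since it is a directed union of connected, finitely generated ones.

**Lemma 3.1.** *Let $V,W$ be connected down-sets of a thin set, with $V\cap W\ne\emptyset$.*

(a) *$V\cap W$ has at most two components. If it has two, then $b_1(V\cup W)=1$, the map $H_1(V)\to H_1(V\cup W)$ is zero, and $H_1(V\cap W)\to H_1(V)$ is onto.*

(b) *If $b_1(V\cup W)=0$, then $V\cap W$ is connected and $H_1(V\cap W)\to H_1(V)$ is onto.*

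(c) *If $b_1(V)=b_1(W)=1$, then $b_1(V\cup W)=1$ and $H_1(V\cap W)\ne0$.*

*Proof.* Every simplex of $V\cup W$ lies in $V$ or in $W$. So there is a Mayer–Vietoris sequence
$$H_1(V\cap W)\to H_1(V)\oplus H_1(W)\to H_1(V\cup W)\to\widetilde H_0(V\cap W)\to0.$$
All assertions follow by counting dimensions. We use that $b_1(V\cup W)\le1$, and that $b_1(V\cap W)\le1$ when $V\cap W$ is connected. ∎

For the rest of this section, $X$ is a finite thin poset. An *immersion* is an order-preserving map of posets $f:Y\to X$ such that

- $f$ maps each ${\downarrow}y$ isomorphically onto ${\downarrow}f(y)$, and
- distinct points of a fibre have no common lower bound.

Restrictions of $f$ to down-sets are immersions, and images of down-sets are down-sets. A down-set $W\subset Y$ is *embedded* if $f|_W$ is injective. In that case $f|_W$ is an order isomorphism onto its image.

Each point of $Y$ is comparable with at most one point of each fibre. So two order-preserving sections over a connected set agree as soon as they agree at one point. This gives a gluing principle.

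**(G)** *If embedded down-sets $W,W'$ meet and $f(W)\cap f(W')$ is connected, then $W\cup W'$ is embedded.*

**Lemma 3.2.** *Let $f:Y\to X$ be a non-injective immersion with $Y$ connected.*

(i) *For every connected embedded down-set $W\subset Y$, the map $H_1(f(W))\to H_1(f(Y))$ is zero.*

(ii) *$b_1(f(Y))=1$.*

*Proof.* (i) Suppose not, and take a counterexample $W$ of maximal size. Since $W\neq Y$ and $Y$ is connected, there is $y\notin W$ with ${\downarrow}y\cap W\ne\emptyset$. The map $H_1(f(W))\to H_1(f(W)\cup{\downarrow}f(y))$ is nonzero. So $f(W)\cap{\downarrow}f(y)$ is connected by Lemma 3.1(a). By (G), $W\cup{\downarrow}y$ is a larger counterexample.

(ii) Suppose $b_1(f(Y))=0$. Some finite connected down-set of $Y$ has the same image and is not embedded. We may therefore choose a counterexample $Y={\downarrow}y_1\cup\dots\cup{\downarrow}y_m$ with $m$ minimal. Then $m\ge2$. Number the points so that $Y'=\bigcup_{i<m}{\downarrow}y_i$ is connected.

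Put $V=f(Y')$ and $C=V\cap{\downarrow}f(y_m)$. By Lemma 3.1(b), $C$ is connected and $H_1(C)\to H_1(V)$ is onto. By (G), $Y'$ is not embedded, so $b_1(V)=1$ by minimality.

The lift $\widetilde C\subset{\downarrow}y_m$ of $C$ meets $Y'$. Thus $Y'\cup\widetilde C$ is connected, is not embedded, and has image $V$. This contradicts (i) with $W=\widetilde C$. ∎

Distances in a poset are measured in its own comparability graph. Define polynomials by
$$g_1(n)=1,\qquad g_d(n)=d^2(2n+1)\,g_{d-1}(dn).$$

**Proposition 3.3.** *Let $X$ be a thin poset with $d$ elements and $f:Y\to X$ an immersion. If $Y$ is connected of diameter at most $n$, then $|Y|\le g_d(n)$. For arbitrary $Y$, every ball of radius $r$ has at most $g_d(2r+2)$ points.*

*Proof.* The second statement follows from the first, applied to the down-set generated by the ball. We prove the first by induction on $d$. The case $d=1$ is trivial.

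Let $x$ be maximal in $X$. Then $X'=X\setminus\{x\}$ is thin, and by induction we may assume $f^{-1}(x)\neq\emptyset$. Let $C_1,\dots,C_k$ be the components of ${\downarrow}x\setminus\{x\}$. Lemma 3.1 has two consequences for connected down-sets $V,V'\subset X'$ that meet ${\downarrow}x$.

**(A)** If $V\supset C_i\cup C_j$ with $i\ne j$, then $V$ contains no other $C_l$, we have $b_1(V\cup{\downarrow}x)=1$, and $H_1(C_i)\oplus H_1(C_j)\to H_1(V)$ is onto. This is Lemma 3.1(a) with $W={\downarrow}x$.

**(B)** If $b_1(V\cup{\downarrow}x)=b_1(V'\cup{\downarrow}x)=1$, then $V\cap V'\ne\emptyset$. Otherwise the two unions would intersect in the cone ${\downarrow}x$, contradicting Lemma 3.1(c).

*The block graph.* Call the components of $f^{-1}(X')$ *blocks*. For $y\in f^{-1}(x)$, let $C_i(y)\subset{\downarrow}y$ be the lift of $C_i$. The sets $C_i(y)$ are pairwise disjoint.

Form a bipartite multigraph $\Gamma$ whose vertices are the blocks and the points of $f^{-1}(x)$. For each $y$ and $i$, join $y$ to the block containing $C_i(y)$ by an edge of *colour* $i$. Collapsing blocks does not increase distances, so $\Gamma$ is connected of diameter at most $n$.

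Call a block a *hub* if it is not embedded, a *connector* if it is embedded and has at least two edges, and a *leaf* otherwise. An embedded block has at most one edge of each colour. By (A), a connector has exactly two edges.

*At most two colours occur at hubs and connectors.* Any hub or connector $K$ satisfies $b_1(f(K)\cup{\downarrow}x)=1$. For connectors this is (A). For hubs, apply Lemma 3.2(ii) to $K\cup{\downarrow}y$, where $y$ is adjacent to $K$.

By (B), the images of all hubs and connectors intersect pairwise, so their union is connected. By (A), it contains at most two of the $C_i$. We may assume that the colours occurring lie in $\{1,2\}$.

*Only one colour occurs at hubs.* Suppose that hubs $K$ and $K'$, possibly equal, have edges of colours $1$ and $2$ respectively. The connected set $V=f(K)\cup f(K')$ has $b_1(V)=1$, by Lemmas 3.2(ii) and 3.1(c). By Lemma 3.2(i), the maps $H_1(C_1)\to H_1(f(K))$ and $H_1(C_2)\to H_1(f(K'))$ vanish. This contradicts (A). So we may assume that all edges at hubs have colour $1$.

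*There is at most one hub.* Delete the leaves from $\Gamma$, obtaining a connected graph $\Gamma_0$ of diameter at most $n$. Every non-hub vertex of $\Gamma_0$ has at most one edge of each of the colours $1,2$, and no other edges.

Consider a non-backtracking path in $\Gamma_0$ that starts at a hub and has no hub in its interior. Its colours are $1,2,1,2,\dots$, so it enters each block along colour $2$. It therefore cannot end at a hub. Hence there is at most one hub, and no cycle passes through it.

*Counting.* A non-hub vertex of $\Gamma_0$, together with the leaves attached to it, accounts for at most $d^2$ points of $Y$. If there is no hub, $\Gamma_0$ has at most $2n+1$ vertices and we are done.

Suppose $K$ is the hub. It has at most $|K|$ edges, so $\Gamma_0$ has at most $n|K|$ other vertices. Thus $|Y|\le(1+d^2n)|K|$.

Since no cycle passes through $K$, a path in $Y$ that leaves $K$ through $y\in f^{-1}(x)$ can next re-enter only through $y$. The exit and re-entry points lie in $K\cap{\downarrow}y=C_1(y)$, which is connected and has fewer than $d$ points. So $K$ has diameter at most $dn$. By induction $|K|\le g_{d-1}(dn)$, and the bound follows. ∎

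## 4. Thin monoids give polynomial growth

**Proposition 4.1.** *Let $P$ be thin, and let $\alpha_1,\dots,\alpha_r$ be neutral words with $\bigcap_iK(\alpha_i)\neq\emptyset$. There is a polynomial $h$ with the following property. If $P$ acts by injections on a set $\Omega$ and $\omega\in\Omega$, then at most $h(n)$ points have the form $\alpha_{i_1}\cdots\alpha_{i_m}\omega$ with $m\le n$.*

*Proof.* Choose $x_0\in\bigcap_iK(\alpha_i)$. Applying $\alpha_i$ to $x_0$ letter by letter traces a loop in $P$. Let $\Phi$ be the finite set of points on these loops.

Let $X$ be the set of all components of the left ideals $\bigcap_{x\in\Phi'}Px$, for $\emptyset\ne\Phi'\subset\Phi$, ordered by inclusion. Its members are connected left ideals, and $Px\in X$ for $x\in\Phi$. By Lemma 3.1(a), an intersection of $j$ principal left ideals has at most $2^{j-1}$ components. So $X$ is finite.

*The poset $X$ is thin.* Let $\mathcal V\subset X$ be a connected down-set. Then $L=\bigcup_{U\in\mathcal V}U$ is a connected left ideal. For $z\in L$, let $\mu(z)$ be the component of $z$ in $\bigcap\{Px:x\in\Phi,\ z\in Px\}$. This is the smallest member of $X$ containing $z$, and $\mu:L\to\mathcal V$ preserves order.

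Given an edge loop $(U_j)$ in $\mathcal V$, choose $z_j\in U_j$. Join $z_j$ to $z_{j+1}$ by a path in the larger set $W_j$ of $U_j,U_{j+1}$. The image of this path under $\mu$ lies, together with $U_j$ and $U_{j+1}$, in the cone ${\downarrow}W_j$. So $\mu$ carries the resulting loop in $L$ to a loop homologous to $(U_j)$. Thus $\mu$ is onto on $H_1$, and $b_1(\mathcal V)\le b_1(L)\le1$.

*An immersion over $X$.* Let $Y$ consist of the pairs $(U,\sigma)$, with $U\in X$ and $\sigma:U\to\Omega$ a $P$-equivariant map, ordered by restriction. Since $P$ acts by injections, two equivariant maps on $U$ agree at $z$ if and only if they agree at $pz$. As $U$ is connected, they coincide once they agree somewhere. Hence $(U,\sigma)\mapsto U$ is an immersion.

For $x\in\Phi$ and $\omega\in\Omega$, let $[x,\omega]\in Y$ be the map $px\mapsto p\omega$ on $Px$. For fixed $x$, this element determines $\omega$. If $x,px\in\Phi$, then $[px,p\omega]\le[x,\omega]$.

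Let $l$ bound the lengths of the $\alpha_i$. For $m\le n$, the point $[x_0,\alpha_{i_1}\cdots\alpha_{i_m}\omega]$, when defined, is within distance $ln$ of $[x_0,\omega]$. By Proposition 3.3, we may take $h(n)=g_{|X|}(2ln+2)$. ∎

**Corollary 4.2.** *If $P$ is thin and $\mathcal E$ is full and satisfies (K), then every growth function of $N(\mathcal E)$ is bounded by a polynomial.*

*Proof.* The Wagner–Preston representation of $S(\mathcal E)$ sends $s$ to the partial bijection $t\mapsto st$ with domain $\{t:s^*st=t\}$. We have $T_pT_q=T_{pq}$, and fullness gives $T_p^*T_p=T_1$. So $p\cdot t=T_pt$ is an action of $P$ by injections on $\Omega=S(\mathcal E)$. A word $\alpha$ acts by the partial bijection attached to $M_\alpha$.

Let $F=F^*=\{M_{\alpha_1},\dots,M_{\alpha_r}\}$ with the $\alpha_i$ neutral. Let $e$ be an idempotent, which we may assume is not the zero space. Suppose $s=M_{\alpha_{i_1}}\cdots M_{\alpha_{i_m}}$ satisfies $e\le s^*s$. Then $se=\alpha_{i_1}\cdots\alpha_{i_m}\cdot e$. Also $s\ne0$, so $\bigcap_jK(\alpha_{i_j})\ne\emptyset$.

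Hence $\beta_F$ is bounded by the sum of the polynomials from Proposition 4.1, taken over the subfamilies of $\alpha_1,\dots,\alpha_r$ whose domains have a common point. ∎

## 5. Counterexamples and the proofs of Theorems B and C

A subset $C\subset P$ is *convex* if $z\le y\le x$ and $x,z\in C$ imply $y\in C$. Left ideals are convex.

**Proposition 5.1.** *Let $C\subset P$ be connected and convex. There is a product system $\mathcal E$ of Hilbert bimodules over $P$, with type I coefficient algebra, such that the full group algebra $C^*(\pi_1(C))$ embeds in a quotient of $D(\mathcal E)$. If $C$ is a left ideal, $\mathcal E$ is full. If $\pi_1(C)\cong\mathbb Z$, then $\mathcal E$ violates $(\dagger)$.*

*Proof.* Let $v$ be a faithful unital representation of $C^*(\pi_1(C,x_0))$ on an infinite-dimensional Hilbert space $H$. Choosing a path from $x_0$ to each point of $C$ turns $v$ into unitaries $u(y,x)$, defined for comparable $x,y\in C$. They satisfy $u(z,y)u(y,x)=u(z,x)$ for pairwise comparable $x,y,z$. Their product along a loop $\gamma$ at $x_0$ is $v(\gamma)$.

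For $y\le x$ in $P$, put
$$E(y,x)=\begin{cases}\mathbb K(H)+\mathbb C\,u(y,x)&\text{if }x,y\in C,\\ \mathbb K(H)&\text{otherwise.}\end{cases}$$
Convexity gives $E(z,y)E(y,x)=E(z,x)$ for $z\le y\le x$. With $\varepsilon_{y,x}$ the matrix units on $\ell^2(P)$, define
$$\mathcal E_p=\overline{\operatorname{span}}\{E(px,x)\otimes\varepsilon_{px,x}:x\in P\}\subset\mathbb B(H\otimes\ell^2(P)).$$

Then $A=\mathcal E_1$ is a $c_0$-sum of copies of $\mathbb K(H)$ and $\mathbb K(H)+\mathbb C1$, so it is type I. We have $\mathcal E_p\mathcal E_q=\mathcal E_{pq}$, $\mathcal E_p^*\mathcal E_p\subset A$ and $\mathcal E_p\mathcal E_p^*\subset A$. So $\mathcal E$ is a product system of Hilbert bimodules. If $C$ is a left ideal, then $E(px,x)^*E(px,x)=E(x,x)$ for all $p,x$, and $\mathcal E$ is full.

Induce the Fock representation along the representation of $A$ on $H$ given by the summand $x=1$. The map $\xi\otimes h\mapsto\xi(h\otimes\delta_1)$ identifies $\mathcal E_p\otimes_AH$ with $H\otimes\delta_p$. We obtain a representation $\psi$ of the adjointable operators on the Fock module, acting on $H\otimes\ell^2(P)$, with $\psi(\phi(\xi))=\xi$ and $\psi(Q_R)=1\otimes1_R$.

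Each step of an edge loop $\gamma$ in $C$ at $x_0$ goes from some $x$ to $px$, or the reverse. So $\gamma$ spells a neutral word $\alpha$. Multiplying the corresponding operators $u(px,x)\otimes\varepsilon_{px,x}$ and their adjoints gives
$$v(\gamma)\otimes\varepsilon_{x_0,x_0}\in\psi(M_\alpha).$$
Thus $\psi(D(\mathcal E))$ contains a copy of $C^*(\pi_1(C))$.

Finally, $(\dagger)$ would force $v(\gamma)\in\mathbb K(H)+\mathbb C1$. This is impossible when $\gamma$ generates $\pi_1(C)\cong\mathbb Z$, because the spectrum of $v(\gamma)$ is then the whole circle. ∎

*Proof of Theorem B.* Corollary 4.2 and Theorem A show that (1) implies (4) and (5).

Suppose (3) fails. Proposition 5.1 gives a full system of Hilbert bimodules with $A$ of type I, such that $C^*(\mathbb F_2)$ embeds in a quotient of the core. The core is not exact, so (4) and (5) both fail. This also proves the last assertion of the theorem.

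Clearly (2) implies (1). It remains to show that (3) implies (2). We induct on the number of generators of a connected left ideal $L$. Principal ideals are contractible. Otherwise, write $L=L'\cup Px$ with $L'$ connected and having fewer generators.

Let $k$ be the number of components of $L'\cap Px$, possibly infinite. Since $Px$ is contractible, van Kampen's theorem gives $\pi_1(L)\cong\Pi*\mathbb F_{k-1}$, where $\Pi$ is a quotient of the cyclic group $\pi_1(L')$. If this free product contains no $\mathbb F_2$, then either $k=1$, or $k=2$ and $\Pi$ is trivial. In both cases it is cyclic. ∎

*Proof of Theorem C.* Assume (1). Then $P$ is right LCM. Every product system is compactly aligned, because $(k\otimes1)k'$ is compact for $k\in\mathbb K(\mathcal E_p)$ and $k'\in\mathbb K(\mathcal E_{pr})$. So (2) follows from [KLS, Corollary 4.11], quoted in the introduction. Clearly (2) implies (3).

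Suppose (1) fails. Choose $p,q$ such that $pP$ and $qP$ are not nested and share an element $s$. For $g\in G$, put
$$\ell(g)=\{r\in\{p,q\}:g\in rP\}.$$
Then $\ell(g)\subset\ell(gr)$ for $r\in P$. The values of $\ell$ at $1,p,q,s$ are $\emptyset,\{p\},\{q\},\{p,q\}$ respectively.

Let $H=\ell^2(\{0,1,2,\dots\})$. Choose unitaries $u_i$ on $H$ such that $u_0=1$ and $C^*(u_1,u_2)\cong C^*(\mathbb F_2)$. The unitary $U=\sum_i\varepsilon_{ii}\otimes u_i$ fixes $\delta_0\otimes\delta_0$.

For $I\subset J\subset\{p,q\}$, put $H(I,J)=H^{\otimes|J\setminus I|}$, with the tensor power of $\delta_0$ as distinguished unit vector. Define unitaries
$$H(I,J)\otimes H(J,L)\to H(I,L)$$
to be the canonical identifications, except that we use $U$ for the chain $\emptyset\subset\{q\}\subset\{p,q\}$. These maps preserve distinguished vectors. They are associative, because in any chain of four subsets of $\{p,q\}$ two consecutive ones coincide.

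For $r\in P$, form the infinite tensor product with respect to the distinguished vectors,
$$\mathcal E_r=\bigotimes_{g\in G}H(\ell(g),\ell(gr)).$$
Multiply the factor at $g$ in $\mathcal E_r$ with the factor at $gr$ in $\mathcal E_{r'}$. This gives associative unitaries $\mathcal E_r\otimes\mathcal E_{r'}\to\mathcal E_{rr'}$, and $\mathcal E_1=\mathbb C$.

Consider the vectors that are distinguished in every position except $g=1$. They form a copy of $H$ in each of $\mathcal E_p$ and $\mathcal E_q$, and a copy of $H\otimes H$ in $\mathcal E_s$.

For $\xi,\eta\in H\subset\mathcal E_p$, the operator $\phi(\xi)\phi(\eta)^*$ preserves $H\otimes H\subset\mathcal E_s$ and acts there as $\theta_{\xi,\eta}\otimes1$. For $\xi,\eta\in H\subset\mathcal E_q$, it acts as $U(\theta_{\xi,\eta}\otimes1)U^*$. The C\*-subalgebra of $D(\mathcal E)$ generated by these operators therefore has a quotient containing
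$$(\varepsilon_{0i}\otimes1)\,U(\varepsilon_{i0}\otimes1)U^*=\varepsilon_{00}\otimes u_i\qquad(i=1,2).$$
So $D(\mathcal E)$ is not exact, and (3) fails. ∎

For example, the failure of exactness found in [KP] for $\mathbb N^2$ occurs over every numerical semigroup other than $\mathbb N$.

## 6. Applications

### 6.1. Right reversible monoids

Suppose $Pp\cap Pq\ne\emptyset$ for all $p,q$. Every finite subset of a nonempty left ideal then has a lower bound in that ideal. So the ideal is contractible, and $P$ is thin.

Besides the abelian and $ax+b$-monoids of [KLS], this covers braid monoids and the monoids of nonsingular integer matrices. It also covers all submonoids of virtually nilpotent groups, because elements $p,q$ with $Pp\cap Pq=\emptyset$ generate a free monoid.

### 6.2. Fullness is needed over $\mathbb N^3$

Let $C\subset\mathbb N^3$ consist of the points with coordinate sum $2$ or $3$. It is convex. Its order complex is a connected graph with $16$ vertices and $18$ edges, so $\pi_1(C)\cong\mathbb F_3$. Proposition 5.1 gives a system of Hilbert bimodules over $\mathbb N^3$ with type I coefficients and non-exact Toeplitz algebra.

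### 6.3. A thin monoid over which $(\dagger)$ can fail

In the free monoid on $a,c,x,z$, let $P$ consist of the strings in which every $z$ is immediately preceded by $a$ or $c$, or immediately followed by $x$. This is a submonoid.

Suppose $u,v\in P$ are incomparable and $ru=sv$ with $r,s\in P$. Exchanging their roles if necessary, we have $u=mv$ and $s=rm$ for a string $m\notin P$. So some $z$ in $m$ violates the rule within $m$.

Since $mv\in P$, this $z$ is the last letter of $m$, and $v$ begins with $x$. Since $rm\in P$, it is the first letter of $m$, and $r$ ends with $a$ or $c$. Hence $u=zv$ and
$$Pu\cap Pv=Pazv\sqcup Pczv.$$

Each element of $P$ belongs to at most one such pair $\{v,zv\}$. So a connected, finitely generated left ideal is either principal or of the form $Pv\cup Pzv$, which is homotopy equivalent to a circle. Thus $P$ is thin.

Proposition 5.1 with $C=Px\cup Pzx$ gives a full system satisfying (K) and violating $(\dagger)$. Theorems A and B apply to it, whereas [KLS, Theorem 5.5] does not.

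### 6.4. Right-angled Artin monoids

Let $\Gamma$ be a finite simple graph. Let $P$ be the monoid generated by its vertices, subject to adjacent vertices commuting. It embeds in an amenable group [DL]. Recall that $\Gamma$ is *chordal* if it has no induced cycle of length at least four.

**Corollary 6.1.** *The equivalence "$\mathcal T_\lambda(\mathcal E)$ is nuclear if and only if $A$ is nuclear" holds for all full systems over $P$ satisfying (K) if and only if $\Gamma$ is chordal.*

*Proof.* We show that $P$ is thin exactly when $\Gamma$ is chordal.

By Levi's lemma for traces [DR], $Px\cap Py\neq\emptyset$ if and only if $x=x'w$ and $y=y'w$, with every letter of $x'$ adjacent to every letter of $y'$. In that case $Px\cap Py=Px'y'w$. So nonempty finite intersections of principal left ideals are cones. By the nerve theorem, a finite union $\bigcup_iPx_i$ is homotopy equivalent to the nerve of $\{Px_i\}$.

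Suppose $v_1,\dots,v_k$ is an induced cycle with $k\ge4$. Consider the left ideal generated by
$$v_2,\dots,v_k,\qquad v_1^2,\qquad v_3v_1,\dots,v_{k-1}v_1.$$
Its nerve is a graph made of three internally disjoint paths from $v_2$ to $v_k$. They pass through $v_3,\dots,v_{k-1}$, through $v_1^2$, and through $v_3v_1,\dots,v_{k-1}v_1$. So $b_1=2$, and $P$ is not thin.

Now let $\Gamma$ be chordal and $L=\bigcup_iPx_i$ finitely generated. Let $\Phi$ be the finite set of elements containing each letter at most $N$ times, with $N$ so large that all $x_i\in\Phi$. This set is closed under right divisors and under existing least common left multiples.

The nerve theorem therefore gives $L\simeq L\cap\Phi$. For $x\in\Phi$, it also shows that $(\Phi\cap Px)\setminus\{x\}$ is homotopy equivalent to the clique complex of the subgraph induced on $\{v:vx\in\Phi\}$. This complex has $H_1=0$, since cycles in a chordal graph split into triangles.

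Add the points of $\Phi\setminus L$ to $L\cap\Phi$ one at a time, in order of decreasing length. Each step attaches a cone along a subcomplex with $H_1=0$, so it is injective on $H_1$. The final set $\Phi$ is a cone with apex $1$. Hence $H_1(L)=0$. ∎

### 6.5. Baumslag–Solitar monoids

Let $P=BS^+(m,n)=\langle a,b\mid ab^m=b^na\rangle^+$ with $m,n\ge1$. It is right LCM, and each element has a unique normal form $b^{j_0}ab^{j_1}\cdots ab^{j_l}$ with $0\le j_i<n$ for $i<l$ [Sp]. In [KLS], an embedding into an amenable group is given for coprime $m,n$, and the general case is left open.

**Corollary 6.2.** *For all $m,n\ge1$, the monoid $BS^+(m,n)$ embeds in a metabelian group and is thin. Hence, for every full system over it satisfying (K), $\mathcal T_\lambda(\mathcal E)$ is nuclear if and only if $A$ is.*

*Proof.* Let $R=\mathbb Z[t^{\pm1}]/(mt-n)$, and let $\mathbb Z$ act on $R$ by multiplication by powers of $t$. The assignment $a\mapsto(0,1)$, $b\mapsto(1,0)$ defines a homomorphism $P\to R\rtimes\mathbb Z$. It sends the normal form above to $(\sum_ij_it^i,\,l)$.

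Suppose two distinct normal forms have the same image. Then $\sum_{i\le l}(j_i-j_i')t^i$ is a nonzero multiple of $mt-n$. Its lowest term therefore has degree less than $l$ and a nonzero coefficient divisible by $n$. This contradicts $|j_i-j_i'|<n$ for $i<l$. So the map is injective.

The opposite monoid of $P$ is $BS^+(n,m)$. So nonempty intersections $Px\cap Py$ are principal. Also, each $x$ is uniquely $b^k\sigma(x)$, where $\sigma(x)$ is a string of syllables $ab^j$ with $0\le j<m$.

Left multiplication only prepends syllables to $\sigma(x)$. Conversely, if $\sigma(x)$ is a suffix of a syllable string $\tau$, the defining relation gives $b^N\tau\in Px$ for all large $N$. So finitely many ideals $Px_i$ have a common point exactly when the $\sigma(x_i)$ form a chain under the suffix order.

If $\bigcup_iPx_i$ is connected, a shortest $\sigma(x_i)$ is a suffix of all the others. The nerve is then a cone. Thus $P$ is thin, and Theorem B applies. ∎

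## References

[BO] N. P. Brown and N. Ozawa, *C\*-Algebras and Finite-Dimensional Approximations*, Amer. Math. Soc., 2008.

[BM] A. Buss and D. Martínez, *Approximation properties of Fell bundles over inverse semigroups and non-Hausdorff groupoids*, arXiv:2302.14466.

[DR] V. Diekert and G. Rozenberg (eds.), *The Book of Traces*, World Scientific, 1995.

[DL] A. Dor-On and B. Li, *A Nica-amenable submonoid of a group which fails to embed in an amenable group*, arXiv:2609.12187.

[E] R. Exel, *Partial Dynamical Systems, Fell Bundles and Applications*, Amer. Math. Soc., 2017.

[GK] C. Gao and J. Kranz, *Exactness and Fell bundles with the approximation property over inverse semigroups*, arXiv:2601.07572.

[HS1] M. A. Hossain and S. Sundar, *Reduced C\*-algebras of product systems: an $E_0$-semigroup and a groupoid perspective*, arXiv:2507.20319.

[HS2] M. A. Hossain and S. Sundar, *Some remarks on reduced C\*-algebras of semigroup dynamical systems and product systems*, arXiv:2604.03668.

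[KKLL] E. T. A. Kakariadis, E. G. Katsoulis, M. Laca and X. Li, *Couniversality and controlled maps on product systems over right LCM semigroups*, Anal. PDE 16 (2023).

[KP] E. T. A. Kakariadis and I. A. Paraskevas, *Finite-dimensional approximations for C\*-algebras of product systems*, arXiv:2610.08193.

[KLS] E. G. Katsoulis, M. Laca and C. F. Sehnem, *On Toeplitz algebras of product systems*, arXiv:2409.12458.

[Ka] T. Katsura, *On C\*-algebras associated with C\*-correspondences*, J. Funct. Anal. 217 (2004).

[KV] E. Kirchberg and G. Vaillant, *On C\*-algebras having linear, polynomial and subexponential growth*, Invent. Math. 108 (1992).

[Sp] J. Spielberg, *C\*-algebras for categories of paths associated to the Baumslag–Solitar groups*, J. London Math. Soc. 86 (2012).
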